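\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defin}{Definition}

\title{A short proof of the Fayad--Katok theorem on odd spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Fayad and Katok that every Hopf rotation of an odd-dimensional sphere is an analytic limit of uniquely ergodic volume-preserving diffeomorphisms.
\end{abstract}

\section{Introduction}

In smooth dynamics, a circle of symmetries is enough to produce maps with very strong recurrence. The approximation by conjugation method of Anosov and Katok \cite{AK} obtains such maps as limits of conjugates of elements of a circle action. Fathi and Herman \cite{FH} recast the method as a category argument. They showed that a closed connected manifold with a locally free circle action carries a minimal uniquely ergodic diffeomorphism.

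Real-analytic examples are harder to obtain, because the conjugacies and their inverses have to be controlled in a large complex domain. For tori see \cite{S,BK}; for the two-sphere and the disc see the recent work of Berger \cite{B} and Delaporte \cite{D}. On odd-dimensional spheres, analytic uniquely ergodic volume-preserving maps were constructed by Fayad and Katok \cite{FK14}, following an outline in \cite{FK04}. Farr\'e \cite{F} later obtained weakly mixing examples, with their construction as an input. We know of no other proof of their theorem.

The conjugacies of \cite{FK14} are products of twists, that is, of rotations through an angle that depends polynomially on the point. A strong twist spreads most Hopf circles over two-dimensional tori. Each step of that construction composes $6n-3$ twists of $\mathbb S^{2n-1}$ along an explicit transitive chain of circle subgroups. Equidistribution and transversality estimates are carried through the chain. The circles on which a twist is ineffective need separate treatment, so that different orbits equidistribute at different stages.

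The proof below only ever examines one twist. We choose the angle so that the twist degenerates exactly where the torus itself collapses to a Hopf circle, and then there are no exceptional orbits. We also replace the chain of twists by an extremal argument in a finite-dimensional space of polynomials. No transversality estimates, orbit counting or inductive choice of constants are needed, and only textbook analysis is quoted.

The use of twists to spread circles over tori is due to Fayad and Katok \cite{FK04,FK14}, and the category framework to Fathi and Herman \cite{FH}. Finite-dimensional spaces of test functions appear in the smooth conjugation construction of Avila, Fayad and Kocsard \cite{AFK}. Our last step rests on the principle behind the method of alternating projections \cite{H}: an orthogonal projection shortens every vector that it moves.

\section{Statement of the theorem and plan of the proof}

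\subsection{Notation}

Fix $n\geq1$. Let $X=\mathbb S^{2n-1}\subset\R^{2n}\subset\C^{2n}$, and let $\lambda$ be the normalized volume on $X$. The coordinates $z_j=x_{2j-1}+ix_{2j}$ identify the real space $\R^{2n}$ with $\C^n$, and the Hopf action is $\varphi^t(z)=e^{2\pi it}z$. Real linear maps, such as $\varphi^t$, are extended complex linearly to $\C^{2n}$.

Let $\cG$ be the group of holomorphic automorphisms of $\C^{2n}$ that map $X$ onto itself and preserve $\lambda$. An element of $\cG$ thus restricts to a volume-preserving diffeomorphism of $X$ which is \emph{entire}: both it and its inverse extend holomorphically to $\C^{2n}$. We call it \emph{uniquely ergodic} if $\lambda$ is its only invariant Borel probability measure on $X$. For $\Delta>0$ put
\[
|f-g|_\Delta=\max_{x\in\C^{2n},\ |x|\leq\Delta}\ \max\bigl\{|f(x)-g(x)|,\ |f^{-1}(x)-g^{-1}(x)|\bigr\}.
\]
We give $\cG$ the metric $\sum_{r\geq1}2^{-r}\min\{1,|f-g|_r\}$. Composition is continuous for locally uniform convergence, so $\cG$ is a topological group. It is also complete. Indeed, a Cauchy sequence and the sequence of its inverses converge locally uniformly to two holomorphic maps, which are inverse to each other and preserve $X$ and $\lambda$. Hence
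\[
\cA=\overline{\{H\varphi^tH^{-1}: H\in\cG,\ t\in\R\}}\subset\cG
\]
is a complete metric space, on which $\cG$ acts by conjugation through homeomorphisms.

Functions on $X$ are complex valued. We write $\|\cdot\|$ for the uniform norm on $C(X)$, $\|\cdot\|_2$ for the norm of $L^2(\lambda)$, and $C_0$ for the space of $u\in C(X)$ with $\int u\,d\lambda=0$. A \emph{polynomial} is a polynomial in $x_1,\dots,x_{2n}$, or equivalently in the $z_j$ and $\bar z_j$.

\subsection{Statement of the theorem}

\begin{theo}\label{main}
The uniquely ergodic maps form a dense $G_\delta$ subset of $\cA$.

In particular, given $t_0\in[0,1]$, $\eps>0$ and $\Delta>0$, there is an entire, volume-preserving, uniquely ergodic diffeomorphism $f$ of $\mathbb S^{2n-1}$ with
\[
|f-\varphi^{t_0}|_\Delta<\eps,
\]
and there are entire volume-preserving diffeomorphisms $H_j$ and numbers $t_j$ with $|f-H_j\varphi^{t_j}H_j^{-1}|_\Delta\to0$.
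\end{theo}

The second assertion contains Theorem~1 of \cite{FK14}. It follows at once from the first, since $\varphi^{t_0}\in\cA$.

\subsection{Circle averages and torus averages}\label{averages}

For a complex line $L\subset\C^n$ through the origin, let $k_L^s$ be the unitary map equal to $e^{2\pi is}$ on $L$ and to the identity on $L^\perp$. It commutes with $\varphi^t$. For $u\in C(X)$ set
\[
Su=\int_0^1u\circ\varphi^t\,dt,\qquad
P_Lu=\int_0^1\!\!\int_0^1u\circ\varphi^t\circ k_L^s\,ds\,dt .
\]
Then $SP_L=P_L$, and $P_L$ is the orthogonal projection in $L^2(\lambda)$ onto the functions invariant under both circle actions. It preserves the mean of a function, and it maps polynomials of degree at most $d$ to polynomials of degree at most $d$.

The plan is as follows. A number $N(u)$ will measure how small the integrals of $u$ against all invariant measures can be made by perturbing the rotations $\varphi^t$ within $\cA$. The theorem reduces to showing that $N=0$ on $C_0$. Irrational rotations show that $N(u)$ depends only on $Su$. Rational rotations commute with twists, which turn circle averages into torus averages, and this gives $N(u)\leq N(P_Lu)$. On the other hand, a suitable $P_L$ strictly decreases the $L^2$ norm of any nonconstant function. These facts will force $N$ to vanish on $C_0$.

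\section{Proof of Theorem \ref{main}}

\subsection{The category argument. Reduction to one test function}

\begin{defin}
For $u\in C(X)$ and $c>0$, let $U(u,c)$ be the set of $f\in\cA$ such that $|\int u\,d\mu|<c$ for every $f$-invariant probability measure $\mu$ on $X$.
\end{defin}

This set is open in $\cA$. Indeed, suppose that $f_j\to f$ and that $f_j$ preserves a probability $\mu_j$ with $|\int u\,d\mu_j|\geq c$. Since $f_j\to f$ uniformly on $X$, a weak limit point $\mu$ of $(\mu_j)$ is $f$-invariant, and $|\int u\,d\mu|\geq c$.

For $H\in\cG$, the map $f$ preserves $\mu$ if and only if $HfH^{-1}$ preserves $H_*\mu$. So conjugation by $H$ carries $U(u\circ H,c)$ onto $U(u,c)$, and therefore
\begin{equation}\label{conj}
f\in\overline{U(u\circ H,c)}\quad\Longleftrightarrow\quad HfH^{-1}\in\overline{U(u,c)}.
\end{equation}

\begin{prop}\label{local}
We have $\varphi^t\in\overline{U(u,c)}$ for all $u\in C_0$, $c>0$ and $t\in\R$.
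\end{prop}

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{local}]
Let $u\in C_0$ and $c>0$. For every $H\in\cG$ we have $u\circ H\in C_0$. By the proposition and \eqref{conj}, the closure of $U(u,c)$ contains all the maps $H\varphi^tH^{-1}$. Thus $U(u,c)$ is open and dense in $\cA$. If $(u_j)$ is a dense sequence in $C_0$, the set of uniquely ergodic elements of $\cA$ equals $\bigcap_{j,r\geq1}U(u_j,1/r)$, and Baire's theorem applies.
\end{proof}

We prove Proposition \ref{local} in Section \ref{extremal}, after describing the conjugacies.

\subsection{A twist with no exceptional orbits}

Fix a line $L$ and an integer $q\geq1$. Choose unitary coordinates in which $L$ is the $z_1$-axis; this does not affect $\varphi$, $\cG$ or the degree of a polynomial. For $A\in\R$ define
\[
\psi(z)=\operatorname{Re}\sum_{j=2}^n z_j^{\,jq},\qquad
g_A(z)=k_L^{A\psi(z)}z=\bigl(e^{2\pi iA\psi(z)}z_1,z_2,\dots,z_n\bigr).
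\]
(The corresponding twist in \cite{FK14} has $\psi=\operatorname{Re}z_2^q$.)

In real coordinates, $g_A$ rotates $(x_1,x_2)$ through the angle $2\pi A\psi$, which is a real polynomial in the other variables. Since sine and cosine are entire, $g_A$ extends to an automorphism of $\C^{2n}$ with inverse $g_{-A}$. It rotates each $k_L$-orbit rigidly, so it does not change averages over these orbits. As $\lambda$ is $k_L$-invariant, $g_A$ preserves $\lambda$. Hence $g_A\in\cG$. Finally, $\psi\circ\varphi^{1/q}=\psi$, so $g_A$ commutes with $\varphi^{1/q}$ on $\R^{2n}$, and therefore on $\C^{2n}$.

\begin{prop}\label{twist}
If $u$ is a polynomial of degree less than $q$, then
\[
\|S(u\circ g_A)-P_Lu\|\to0\quad\text{as }A\to\infty.
\]
\end{prop}

\begin{proof}
By linearity we may assume that $u=\prod_j z_j^{a_j}\bar z_j^{b_j}$. Put $m=\sum_j(a_j-b_j)$, $l=a_1-b_1$ and $\omega=2\pi lA$. Then $|m|<q$ and
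\[
u\circ\varphi^t=e^{2\pi imt}u,\qquad u\circ k_L^s=e^{2\pi ils}u,\qquad u\circ g_A=e^{i\omega\psi}u .
\]
If $l=0$, then $S(u\circ g_A)=Su=P_Lu$. If $m\neq0$, then composing $u\circ g_A$ with $\varphi^{1/q}$ multiplies it by $e^{2\pi im/q}\neq1$ without changing its circle average. In that case $S(u\circ g_A)=0=P_Lu$.

Suppose now that $m=0$ and $l\neq0$. Then $P_Lu=0$ and $S(u\circ g_A)=u\,S(e^{i\omega\psi})$. Since $m\neq l$, the monomial $u$ contains some $z_j$ or $\bar z_j$ with $j\geq2$, so \emph{$u$ vanishes on $L$}. Let a dot denote differentiation along the flow $\varphi$. For $\delta>0$ write
\[
1=\frac{\delta}{\dot\psi^2+\delta}+w_\delta\dot\psi,\qquad\text{where}\quad w_\delta=\frac{\dot\psi}{\dot\psi^2+\delta}.
\]
Integration by parts along Hopf circles gives $S(w_\delta\dot\psi e^{i\omega\psi})=-\frac1{i\omega}S(\dot w_\delta e^{i\omega\psi})$. Since $|u|\leq1$ on $X$, we obtain at every point of $X$
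\begin{equation}\label{bound}
|S(u\circ g_A)|\leq R_\delta+\frac{\|\dot w_\delta\|}{|\omega|},\qquad\text{where}\quad
R_\delta=|u|\,S\Bigl(\frac{\delta}{\dot\psi^2+\delta}\Bigr).
\end{equation}
On $L\cap X$ we have $R_\delta=0$. For $z\notin L$, the trigonometric polynomial
\[
t\mapsto\psi(\varphi^tz)=\operatorname{Re}\sum_{j=2}^n z_j^{\,jq}e^{2\pi ijqt}
\]
is nonconstant, because the frequencies $jq$ are positive and distinct. Its derivative therefore has finitely many zeros in $[0,1]$, and $R_\delta(z)\to0$ as $\delta\downarrow0$ by dominated convergence. Thus the continuous functions $R_\delta$ decrease to zero at every point of $X$. By Dini's theorem they do so uniformly. In \eqref{bound} we first fix $\delta$ small and then let $A\to\infty$.
\end{proof}

\subsection{The extremal argument}\label{extremal}

\begin{defin}
For $u\in C(X)$ let
\[
N(u)=\inf\bigl\{c>0:\ \varphi^t\in\overline{U(u,c)}\ \text{ for all }t\in\R\bigr\}.
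\]
\end{defin}

Clearly $0\leq N(u)\leq\|u\|$ and $N(au)=aN(u)$ for $a\geq0$. The sets $U(u,c)$ increase with $c$, so $\overline{U(u,c)}$ contains every $\varphi^t$ when $c>N(u)$. Conversely, since $t\mapsto\varphi^t$ is continuous, we have $N(u)\leq c$ as soon as $\varphi^t\in\overline{U(u,c)}$ for a \emph{dense} set of $t$. We use this once with the irrationals and once with the rationals.

\begin{lemm}\label{irrational}
For $u,v\in C(X)$ we have $N(u)\leq N(v)+\|Su-Sv\|$. In particular, $N$ is continuous on $C(X)$.
\end{lemm}

\begin{proof}
Let $a>N(v)$, let $b>\|Su-Sv\|$, and let $t$ be irrational. A $\varphi^t$-invariant probability $\mu$ is invariant under the whole Hopf action, so $\int(u-v)\,d\mu=\int(Su-Sv)\,d\mu$. Hence the open set $U(u-v,b)$ contains $\varphi^t$. Since $\varphi^t\in\overline{U(v,a)}$, it follows that $\varphi^t$ lies in the closure of
\[
U(v,a)\cap U(u-v,b)\subset U(u,a+b).
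\]
Thus $N(u)\leq a+b$.
\end{proof}

\begin{lemm}\label{rational}
For every polynomial $u$ and every line $L$ we have $N(u)\leq N(P_Lu)$.
\end{lemm}

\begin{proof}
Let $c>N(P_Lu)$, and let $t=p/q$ with $q>\deg u$. Consider the twists $g_A$ associated with $L$ and $q$. By Lemma \ref{irrational} and Proposition \ref{twist}, for large $A$,
\[
N(u\circ g_A)\leq N(P_Lu)+\|S(u\circ g_A)-P_Lu\|<c .
\]
Hence $\varphi^t\in\overline{U(u\circ g_A,c)}$. As $g_A$ commutes with $\varphi^t$, \eqref{conj} gives $\varphi^t\in\overline{U(u,c)}$. These $t$ are dense, so $N(u)\leq c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We have to show that $N=0$ on $C_0$. For $d\geq1$ let $E_d\subset C_0$ consist of the restrictions to $X$ of the polynomials of degree at most $d$ with zero mean. This space is finite-dimensional and invariant under every $P_L$. The continuous function $N$ attains its maximum $M$ on the $L^2$ unit sphere of $E_d$, say at $u$. By homogeneity, $N(v)\leq M\|v\|_2$ for all $v\in E_d$.

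The function $u$ is not constant, since it has mean zero and norm one. The unitary group is transitive on $X$, and by the spectral theorem it is generated by the maps $k_L^s$. So some $k_L^s$ does not preserve $u$. For this $L$ we have $P_Lu\neq u$, and hence $\|P_Lu\|_2<1$. By Lemma \ref{rational},
\[
M=N(u)\leq N(P_Lu)\leq M\,\|P_Lu\|_2 ,
\]
which forces $M=0$. Thus $N$ vanishes on every $E_d$. The union of these spaces is dense in $C_0$ by the Weierstrass approximation theorem, and $N$ is continuous. Therefore $N=0$ on $C_0$.
\end{proof}

\end{document}
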